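\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CE}{\widehat{\mathbb C}}
\newcommand{\UC}{\mathbb T}
\newcommand{\UD}{\mathbb D}
\newcommand{\Conf}{\mathcal X}
\newcommand{\id}{\mathsf{id}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Step}[2]{\smallskip\noindent{\bf Step #1.} {\it #2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Loewner Theory in finitely connected domains]{Loewner Theory in finitely connected domains: Loewner chains and driving measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

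\begin{abstract}
Contreras, D\'{\i}az-Madrigal and Gumenyuk proved that every evolution family over a sufficiently regular system of annuli comes from a Loewner chain, and they classified the possible ranges. We extend this theorem to circle domains of any finite connectivity, whose holes move continuously and may collapse to points. For chains of order $1$ no further regularity of the domains is needed. For order $d>1$ it suffices that their area be of class $AC^d$, and the exponent is sharp. The proof rests on a bijection, given by an explicit equation of Loewner\,--\,Kufarev type, between normalized flows and tuples of measures, one for each hole. A non-degenerate hole becomes a point in the Loewner range exactly when its measure has infinite mass. We also obtain a parametric representation of all normalized univalent functions in a finitely connected circle domain, and we show that the description of the range fails for countably many holes.
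\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Loewner Theory describes a growing family of plane domains by a differential equation for their conformal mappings. In the form due to Kufarev and Pommerenke \cite[Chapter~6]{Pom}, it encodes a continuously increasing family of simply connected domains by measures on the unit circle. These measures can be prescribed at will, and the domains exhaust the plane exactly when the total mass is infinite. The modern version of the theory \cite{BCM,CDG,ABHK} drops all normalizations and relates three objects: evolution families, Loewner chains and semicomplete vector fields.

In the multiply connected case the reference domain has to move. Equations for slit mappings go back to Komatu \cite{Kom} and to Kuvaev and Kufarev \cite{KK}. They were developed further in \cite{BF,CFR,BL}, among other works. The general doubly connected theory is due to Contreras, D\'{\i}az-Madrigal and Gumenyuk \cite{I,II}.

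For higher connectivity, the closest work known to us is that of Murayama \cite{Mur}. He derives and solves a measure-driven equation for hydrodynamically normalized families in parallel slit half-planes. There the growth takes place along one boundary component, the slits do not degenerate, and the solution is shown to be unique when the supports of the measures are locally bounded. Yanagihara \cite{Yan} studies increasing families of arbitrary hyperbolic domains in a different way, through their universal covering maps.

In this paper we extend the main theorem of \cite{II} to every finite connectivity. All boundary components may grow at once, any of them may degenerate, and the evolution family need not be normalized. Our regularity hypothesis is weaker than that of \cite{II} already for annuli.

\subsection{Preliminaries}
We write $\chi$ for the chordal distance on the Riemann sphere $\CE$, and $\UD$, $\UC$ for the unit disk and the unit circle. For $d\in[1,+\infty]$, the class $AC^d$ consists of the locally absolutely continuous functions with derivative in $L^d_{\rm loc}$.

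Fix $n\ge1$. A {\it circle domain with $n$ holes} is a domain $\CE\setminus(B_1\cup\dots\cup B_n)$, where the holes $B_j$ are pairwise disjoint and each is a closed round disk or a point. By Koebe's theorem \cite[Chapter~V]{Gol}, every $n$-connected domain is conformally equivalent to such a domain, and every conformal map between two such domains is a M\"obius map.

\begin{definition}
A family $D_t=\CE\setminus\bigcup_{j=1}^nB_j(t)$, $t\ge0$, of circle domains is a {\it canonical domain system} if each $t\mapsto B_j(t)$ is continuous in the Hausdorff metric. We put $\mathcal D:=\{(z,t):z\in D_t\}$ and denote by $A(t)$ the spherical area of $D_t$.
\end{definition}

\begin{definition}
Suppose that each $D_t$ omits at least three points. A family of holomorphic maps $\varphi_{s,t}:D_s\to D_t$, $0\le s\le t$, is an {\it evolution family of order $d$} if
\begin{itemize}
\item[EF1.] $\varphi_{s,s}=\id$;
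\item[EF2.] $\varphi_{s,t}=\varphi_{u,t}\circ\varphi_{s,u}$ for $s\le u\le t$;
\item[EF3.] for each compact interval $J$, each $z\in\bigcap_{s\in J}D_s$ and each $T>0$, there is $k\in L^d[0,T]$ such that $\chi(\varphi_{s,u}(z),\varphi_{s,t}(z))\le\int_u^tk$ whenever $s\in J$ and $s\le u\le t\le T$.
\end{itemize}
\end{definition}

\begin{definition}
A family of maps $f_t:D_t\to\CE$, $t\ge0$, is a {\it Loewner chain of order $d$} if
\begin{itemize}
\item[LC1.] each $f_t$ is univalent;
\item[LC2.] $f_s(D_s)\subset f_t(D_t)$ for $s\le t$;
\item[LC3.] for each compact interval $J$ and each compact $K\subset\bigcap_{t\in J}D_t$, there is $k\in L^d(J)$ such that $\chi(f_s(z),f_t(z))\le\int_s^tk$ for $z\in K$ and $s\le t$ in $J$.
\end{itemize}
Its {\it range} is $\bigcup_tf_t(D_t)$. The chain is {\it associated with} $(\varphi_{s,t})$ if $f_s=f_t\circ\varphi_{s,t}$ for $s\le t$.
\end{definition}

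For increasing annuli $\mathbb A_{r(t)}:=\{r(t)<|z|<1\}$ and chains with values in $\C$, these are the definitions of \cite{I,II}. The main result of \cite{II} reads as follows.

\begin{result}[{\cite[Theorem~1.10]{II}}]\label{TH_A}
Suppose that $r$ is non-increasing and that $-\pi/\log r$, understood as $0$ where $r=0$, belongs to $AC^d$. Then every evolution family of order $d$ over $(\mathbb A_{r(t)})$ has an associated Loewner chain of order $d$ that preserves winding numbers about the origin. Its range is $\mathbb A_{r(\infty)}$ if $r(\infty)>0$, and one of $\UD\setminus\{0\}$, $\C\setminus\overline\UD$, $\C\setminus\{0\}$ otherwise. Any two associated chains differ by a conformal map of their ranges.
\end{result}

The four cases are called types I\,--\,IV in \cite{II}, where they are characterized through the evolution family and through its vector field.

\subsection{Main results}
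Let $(\varphi_{s,t})$ be an evolution family. Its elements are univalent by Lemma~\ref{LM_cont}. Fix $z_0\in D_0$ and a M\"obius map $M_0$ with $M_0(z_0)=\infty$. There is a unique M\"obius map $M_t$ such that
\begin{equation}\label{EQ_norm}
M_t\circ\varphi_{0,t}\circ M_0^{-1}(z)=z+O(1/z),\qquad z\to\infty.
\end{equation}

\begin{theorem}\label{TH_main}
Let $(\varphi_{s,t})$ be an evolution family of order $d\in[1,+\infty]$ over a canonical domain system with $n$ holes.
\begin{itemize}
\item[(i)] The limits $f_s:=\lim_{t\to+\infty}M_t\circ\varphi_{s,t}$ exist locally uniformly in $D_s$. They are univalent and satisfy $f_s=f_t\circ\varphi_{s,t}$. The set $\Omega:=\bigcup_tf_t(D_t)$ is a circle domain with $n$ holes, and its $j$-th hole is $\lim_{t\to+\infty}M_t(B_j(t))$.
\item[(ii)] The family $(f_t)$ is a Loewner chain of order $1$ and of every order $p\in[1,d)$. If $A\in AC^d$, then it is of order $d$.
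\item[(iii)] Every Loewner chain associated with $(\varphi_{s,t})$ has the form $(F\circ f_t)$ with $F$ univalent in $\Omega$. Its range is a circle domain if and only if $F$ is a M\"obius map.
\end{itemize}
\end{theorem}

We call $\Omega$ the {\it Loewner range} of $(\varphi_{s,t})$. For annuli, moving the two holes of $\Omega$ into concentric position recovers Theorem~\ref{TH_A}. The condition $A\in AC^d$ then says only that $r^2\in AC^d$, and for $d=1$ continuity of $r$ is enough. Under the same condition the family is generated by a vector field of order $d$, see Lemma~\ref{LM_U}. It was asked in \cite[Remark~1.2]{II} whether $r\in AC^d$ can replace the hypothesis of Theorem~\ref{TH_A}. For the correspondence between evolution families, Loewner chains and vector fields, the answer is therefore positive.

The proof depends on a complete description of normalized families. Let $\Conf$ be the set of all $x=(c_j,r_j)_{j=1}^n$ with $c_j\in\C$ and $r_j\ge0$ for which the sets $B_j=\{|z-c_j|\le r_j\}$ are pairwise disjoint. Put $D(x):=\CE\setminus\bigcup_jB_j$. Let $\Sigma(x)$ be the class of univalent functions in $D(x)$ of the form $z+O(1/z)$ at infinity.

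\begin{definition}
A {\it normalized flow} consists of a continuous path $x:[0,+\infty)\to\Conf$ and maps $\psi_{s,t}:D(x(s))\to D(x(t))$ of class $\Sigma(x(s))$ that satisfy EF1 and EF2 and are jointly continuous in $(z,s,t)$.
\end{definition}

Every evolution family gives a normalized flow $\psi_{s,t}:=M_t\circ\varphi_{s,t}\circ M_s^{-1}$.

Let $\mathfrak G_x$ be the Schottky group formed by all products of an even number of reflections in the circles $\partial B_j$ with $r_j>0$. For an $n$-tuple $\mu$ of finite positive measures on $\UC$, put
\begin{equation}\label{EQ_G}
G_{x,\mu}(z):=2\sum_{j:\,r_j>0}r_j^2\int_\UC\xi^2\,\Theta_x(z,c_j+r_j\xi)\,d\mu_j(\xi),
\qquad
\Theta_x(z,\eta):=\sum_{\gamma\in\mathfrak G_x}\frac{\gamma'(\eta)^2}{z-\gamma(\eta)}.
\end{equation}
Series of this kind are familiar from the work of Bers on Kleinian groups \cite{Bers}. Here $\Theta_x$ takes over the role of the Schwarz and Villat kernels. Let $\alpha_{j,k}$ be the coefficient of $(z-c_j)^k$ in the Laurent expansion of $G_{x,\mu}$ in a thin ring around $B_j$. Define $V(x,\mu)=(\dot c_j,\dot r_j)_{j=1}^n$ by
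\begin{equation}\label{EQ_V}
\dot c_j=\alpha_{j,0}+r_j^2\,\overline{\alpha_{j,2}}-2r_j\int_\UC\xi\,d\mu_j(\xi),
\qquad
\dot r_j=r_j\big(\Re\alpha_{j,1}-\mu_j(\UC)\big).
\end{equation}

\begin{definition}
Let $\mu_1,\dots,\mu_n$ be positive Borel measures on $\UC\times[0,+\infty)$, and put $\Lambda_j(t):=\mu_j(\UC\times[0,t])$. The tuple $\mu$ is {\it admissible} for $x^0\in\Conf$ if, for each $j$:
\begin{itemize}
\item $\Lambda_j$ is a continuous map into $[0,+\infty]$ with $\Lambda_j(0)=0$;
\item $\mu_j$ gives no mass to $\UC\times\{t:\Lambda_j(t)=+\infty\}$;
\item $\mu_j=0$ if $r_j^0=0$.
\end{itemize}
If $d\mu_j=d\mu_j^t\,dt$, we say that $\mu$ {\it drives} a normalized flow when $\sum_jr_j(t)\mu_j^t(\UC)$ is locally integrable and the Carath\'eodory equations
\begin{equation}\label{EQ_LK}
\dot x(t)=V(x(t),\mu^t),\qquad
\frac{\partial\psi_{s,t}(z)}{\partial t}=G_{x(t),\mu^t}\big(\psi_{s,t}(z)\big)
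\end{equation}
hold. For a general admissible $\mu$ we use the integrated form of these conditions, with $d\mu_j$ in place of $d\mu_j^t\,dt$.
\end{definition}

The integrated form is invariant under {\it changes of time}, that is, increasing homeomorphisms of $[0,+\infty)$. The change $t\mapsto t+\sum_j(1-e^{-\Lambda_j(t)})$ always reduces it to \eqref{EQ_LK}.

\begin{theorem}\label{TH_flow}
Let $x^0\in\Conf$. Every normalized flow with $x(0)=x^0$ is driven by exactly one admissible tuple, and every admissible tuple drives exactly one such flow.

Moreover, the limits $x(\infty)\in\Conf$ and $f_s^*:=\lim_{t\to+\infty}\psi_{s,t}\in\Sigma(x(s))$ exist, and $\bigcup_sf_s^*(D(x(s)))=D(x(\infty))$. With $C$ depending only on $x^0$,
\begin{equation}\label{EQ_radii}
C^{-1}r_j^0\,e^{-\Lambda_j(t)}\le r_j(t)\le C\,r_j^0\,e^{-\Lambda_j(t)},\qquad 0\le t\le+\infty.
\end{equation}
\end{theorem}

The {\it type} of an evolution family is the set of those $j$ for which the $j$-th hole of $\Omega$ is a point. For $n=2$ this gives the four types of \cite{II}. Fix a non-zero tangent vector at $z_0$. Let $\beta_j(t)$ be the length of its image under $\varphi_{0,t}$ in the hyperbolic metric of the disk $\CE\setminus B_j(t)$, with $\beta_j(t):=0$ if $B_j(t)$ is a point. For $n=1$ this is essentially the quantity used in \cite{CDG}.

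\begin{theorem}\label{TH_type}
Let $\mu$ drive the normalized flow of an evolution family. For each $j$, the function $\beta_j$ has a finite limit at $+\infty$, and the following are equivalent:
\begin{itemize}
\item[(a)] the $j$-th hole of the Loewner range is a point;
\item[(b)] $\beta_j(t)\to0$ as $t\to+\infty$;
\item[(c)] $B_j(0)$ is a point or $\mu_j$ has infinite total mass.
\end{itemize}
If no hole of $D_0$ is a point, then all $2^n$ types occur for families starting from $D_0$.
\end{theorem}

Over a given system of annuli, different evolution families may have different types. This does not happen in higher connectivity.

\begin{corollary}\label{C_rigid}
Let $n\ge3$. Up to a M\"obius map respecting the labels of the holes, the Loewner range depends only on $(D_t)$. If the holes $B_j(t)$ converge to pairwise disjoint disks or points $B_j(\infty)$, then the limits $\lim_{t\to+\infty}\varphi_{s,t}$ exist and form an associated Loewner chain with range $\CE\setminus\bigcup_jB_j(\infty)$.
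\end{corollary}

The system \eqref{EQ_LK} describes every continuous growth that preserves the connectivity.

\begin{theorem}\label{TH_param}
{\rm(i)} Let $\Omega_t\ni\infty$, $t\ge0$, be domains with complementary components $E_1(t),\dots,E_n(t)$. Suppose that each $E_j(t)$ decreases with $t$ and that $\Omega_t$ is continuous in the sense of kernel convergence with respect to $\infty$. Let $f_t\in\Sigma(x(t))$ map $D(x(t))$ onto $\Omega_t$, respecting the labels. Then $(f_t^{-1}\circ f_s)$ is a normalized flow, and after a change of time $(f_t)$ is a Loewner chain of order $+\infty$.

{\rm(ii)} For each $x^0\in\Conf$, the class $\Sigma(x^0)$ consists exactly of the functions $\lim_{t\to+\infty}\psi_{0,t}$ obtained from the admissible tuples.
\end{theorem}

Finally, the exponent in Theorem~\ref{TH_main}\,(ii) and the finiteness of $n$ are both needed.

\begin{theorem}\label{TH_sharp}
{\rm(i)} For each $d\in(1,+\infty]$ there is an evolution family of order $d$ over annuli $\mathbb A_{r(t)}$ that has no associated Loewner chain of order $d$, although $r\ge1/8$ is non-increasing and belongs to $AC^p$ for all $p<d$.

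{\rm(ii)} There is a Loewner chain of order $+\infty$ over circle domains with countably many continuously moving holes that has the following property. One of the holes is a point for all $t\ge0$, but it corresponds to a disk under every conformal map of the range onto a circle domain.
\end{theorem}

Section~\ref{S_LC} contains general facts on chains and evolution families. Sections~\ref{S_VF} and~\ref{S_emb} prepare the proof of Theorem~\ref{TH_flow}, which is given in Section~\ref{S_flow}. Theorem~\ref{TH_main} is proved in Section~\ref{S_main}, and the remaining statements in Sections~\ref{S_type} and~\ref{S_sharp}.

\section{From Loewner chains to evolution families}\label{S_LC}

By a {\it continuous family} we mean a family of univalent maps $\varphi_{s,t}:D_s\to D_t$ that satisfies EF1 and EF2 and is jointly continuous in $(z,s,t)$.

\begin{lemma}\label{LM_cont}
Every evolution family is a continuous family.
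\end{lemma}
\begin{proof}
For $t$ near $t_0$, the domains $D_t$ omit three uniformly separated points. By Montel's theorem, the maps $\varphi_{s,t}$ with $(s,t)$ near $(s_0,t_0)$ are normal on each relatively compact open subset of $D_{s_0}$. Hence EF3 and Vitali's theorem give, locally uniformly, $\varphi_{s,t}\to\id$ as $s,t\to s_0$ and $\varphi_{s_0,t}\to\varphi_{s_0,t_0}$ as $t\to t_0$.

Let $(s,t)\to(s_0,t_0)$ with $s_0<t_0$. For $s\le s_0$ we have $\varphi_{s,t}=\varphi_{s_0,t}\circ\varphi_{s,s_0}\to\varphi_{s_0,t_0}$. For $s\ge s_0$, the identity $\varphi_{s,t}\circ\varphi_{s_0,s}=\varphi_{s_0,t}$ shows that every limit function is $\varphi_{s_0,t_0}$. This proves joint continuity.

Suppose that $z_1\ne z_2$ and that $t_0>s$ is the first time at which $\varphi_{s,t_0}(z_1)=\varphi_{s,t_0}(z_2)=:w$. As $u\uparrow t_0$, the maps $\varphi_{u,t_0}$ tend to $\id$ near $w$, so they become injective in a fixed neighborhood of $w$. This neighborhood eventually contains the distinct points $\varphi_{s,u}(z_1)$ and $\varphi_{s,u}(z_2)$, which contradicts EF2.
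\end{proof}

We will use a locally uniform version of EF3:
\begin{itemize}
\item[$(U_d)$] each point of $\mathcal D$ has a neighborhood $W\times J$ for which there is $k\in L^d(J)$ with $\chi(\varphi_{s,t}(z),z)\le\int_s^tk$ for all $z\in W$ and $s\le t$ in $J$.
\end{itemize}
The next lemma uses only that $\mathcal D$ is open in $\CE\times[0,+\infty)$. Its arguments are standard; compare \cite[\S2]{I} and \cite[\S2 and Lemma~3.2]{II}.

\begin{lemma}\label{LM_U}
{\rm(i)} A continuous family with property $(U_d)$ satisfies {\rm EF3}. For a.e.\ $t$ the limit $G(\cdot,t):=\lim_{h\downarrow0}(\varphi_{t,t+h}-\id)/h$, taken in local coordinates, exists locally uniformly in $D_t$. The vector field $G$ is locally dominated by $L^d$ functions of $t$, and the trajectories $w(t)=\varphi_{s,t}(z)$ solve $\dot w=G(w,t)$.

{\rm(ii)} Let $(\varphi_{s,t})$ be a continuous family, and let $f_t$ be univalent maps with $f_s=f_t\circ\varphi_{s,t}$. Then $(f_t)$ is a Loewner chain of order $d$ if and only if $(U_d)$ holds.

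{\rm(iii)} If $(f_t)$ is a Loewner chain of order $d$, then $(f_t^{-1}\circ f_s)$ is a continuous family with property $(U_d)$.
\end{lemma}
\begin{proof}
(i) In the notation of EF3, the set $\{(\varphi_{s,u}(z),u):s\in J,\ s\le u\le T\}$ is compact in $\mathcal D$. Cover it by finitely many neighborhoods from $(U_d)$ and add their majorants. By EF2 this gives the required inequality for small $t-u$, and hence for all $u\le t$.

Next, cover $\mathcal D$ by countably many such neighborhoods. Almost every $t$ is a Lebesgue point of all their majorants and a point of differentiability of $t\mapsto\varphi_{0,t}(z)$ for all $z$ in a countable dense set. For such $t$, the quotients $(\varphi_{t,t+h}-\id)/h$ are locally bounded and converge on a dense subset of $\varphi_{0,t}(D_0)$. By Vitali's theorem they converge in $D_t$. The remaining assertions follow from $(U_d)$ and EF2.

(ii) The maps $f_t=f_T\circ\varphi_{t,T}$ depend continuously on $t$. So they are uniformly bi-Lipschitz near each point of $\mathcal D$, and there
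$$\chi(f_s(z),f_t(z))=\chi\big(f_t(\varphi_{s,t}(z)),f_t(z)\big)\asymp\chi(\varphi_{s,t}(z),z).$$
By compactness, LC3 is a local condition. The claim follows.

(iii) By LC3, $f_t$ depends continuously on $t$. By Rouch\'e's theorem, so does $f_t^{-1}$. Now apply (ii).
\end{proof}

\section{Vector fields in circle domains}\label{S_VF}

For a measure $\nu$ on $\UC$ we write $|\nu|:=\nu(\UC)$ and $\hat\nu(k):=\int\xi^k\,d\nu(\xi)$. For a tuple we put $|\nu|:=\sum_j|\nu_j|$. Given a compact set $X\subset\Conf$, we fix $\delta>0$ such that the holes of each $x\in X$ are more than $4\delta$ apart, and we put
$$\Gamma_j=\Gamma_j(x):=\{z:|z-c_j|=r_j+\delta\}.$$
The letter $C$ denotes constants depending only on $X$, unless the context is local.

To $x\in\Conf$ and a bounded array $a=(a_{j,k})_{1\le j\le n,\,k\ge1}$ we attach the function
$$G=\sum_jG_j,\qquad G_j(z):=\sum_{k\ge1}\frac{a_{j,k}\,r_j^{k-1}}{(z-c_j)^k}\qquad(0^0:=1).$$
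Its Laurent coefficients $\alpha_{j,k}$, $k\ge0$, around $B_j$ are the Taylor coefficients of $G-G_j$ at $c_j$.

\begin{lemma}\label{LM_lin}
For every $x\in\Conf$ and every tuple $\nu$ of finite positive measures on $\UC$, the system
\begin{equation}\label{EQ_lin}
a_{j,k}=2\hat\nu_j(k+1)-r_j^{k+3}\,\overline{\alpha_{j,k+2}},\qquad k\ge1,
\end{equation}
has exactly one bounded solution. The corresponding function $G=G[x,\nu]$ has the following properties.
\begin{itemize}
\item[(i)] For $x\in X$ we have $|G(z)|\le C|\nu|/\dist(z,\partial D(x))$ and $|\alpha_{j,k}|\le C|\nu|(r_j+\delta)^{-k}$.
\item[(ii)] The quantities $G(z)$ and $\alpha_{j,k}$ are jointly continuous in $x$, $z$ and $\nu$, with the weak topology for $\nu$. Each $\alpha_{j,k}$ is locally Lipschitz in $x$ with constant $O(|\nu|)$.
\item[(iii)] If $\nu_j=r_j^2\mu_j$ for all $j$, then $G[x,\nu]=G_{x,\mu}$, and the series in \eqref{EQ_G} converges absolutely.
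\end{itemize}
\end{lemma}
\begin{proof}
Write \eqref{EQ_lin} as $a=a^0+\mathcal T_xa$ in the real Banach space $\ell^\infty$. The entry of $\mathcal T_x$ in row $(j,k)$ and column $(l,m)$ vanishes for $l=j$. For $l\ne j$ its modulus is
$$\binom{m+k+1}{k+2}\frac{r_j^{k+3}\,r_l^{m-1}}{|c_j-c_l|^{m+k+2}}.$$
Since $r_j+r_l<|c_j-c_l|$, the entries and their derivatives in $x$ are absolutely summable, locally uniformly on $\Conf$. Hence $\mathcal T_x$ is compact and is of class $C^1$ in $x$ in the operator norm. It also takes bounded coordinatewise convergent sequences to norm convergent ones.

Suppose that $a=\mathcal T_xa$. If $r_j=0$, then $G_j=0$. If $r_j>0$, then $a_{j,k}$ decays geometrically. So $G$ is holomorphic on $\overline{D(x)}$, and Green's formula gives
$$\iint_{D(x)}|G'|^2=\pi\sum_{j:\,r_j>0}\ \sum_{k\ge1}k\big(r_j^{-2}|a_{j,k}|^2-r_j^{2k}|\alpha_{j,k}|^2\big).$$
Here $r_j^{-2}|a_{j,k}|^2=r_j^{2k+4}|\alpha_{j,k+2}|^2$, so the right-hand side is non-positive. Thus $G=0$, and then $a=0$.

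By the Fredholm alternative, $I-\mathcal T_x$ is invertible, and its inverse is of class $C^1$ in $x$. In particular, $\|a\|_\infty\le C|\nu|$ on $X$. This gives (i). The formula $a=a^0+(I-\mathcal T_x)^{-1}\mathcal T_xa^0$ gives (ii).

For (iii), by linearity and weak continuity it is enough to consider a single unit mass $\mu_j$ at $\xi\in\UC$, where $r_j>0$. Put $\eta:=c_j+r_j\xi$. The images under $\mathfrak G_x$ of a small disk $U$ centered at $\eta$ are pairwise disjoint and lie in a bounded set. Since $|\gamma'(\eta)|^2\le\operatorname{area}\gamma(U)/\operatorname{area}U$, we get $\sum_\gamma|\gamma'(\eta)|^2<+\infty$.

The array $a^0$ represents the function $2r_j^2\xi^2/(z-\eta)$. In general, a function $b/(z-\zeta)$ with $\zeta\in B_l$ and $r_l>0$ is represented by an array of norm $|b|$. Let $\sigma_i$ be the reflection in $\partial B_i$ and $\sigma_i':=\partial\sigma_i/\partial\bar z$. Summing a geometric series, we see that $\mathcal T_x$ takes this function to
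$$\sum_{i\ne l,\ r_i>0}\frac{\bar b\,\sigma_i'(\zeta)^2}{z-\sigma_i(\zeta)}.$$
Consequently, the Neumann series $\sum_m\mathcal T_x^ma^0$ represents $2r_j^2\sum_\gamma(d\gamma_\eta\,\xi)^2/(z-\gamma(\eta))$. Here $\gamma$ runs over the reduced words in the reflections whose rightmost letter is not $\sigma_j$.

Replacing each word $\gamma$ of odd length by $\gamma\sigma_j$ does not change the terms, because $\sigma_j(\eta)=\eta$ and $(d\sigma_j)_\eta\,\xi=-\xi$. After this replacement $\gamma$ runs over $\mathfrak G_x$. So the Neumann series converges absolutely, and its sum is \eqref{EQ_G}.
\end{proof}

The next lemma says that $r_j\mu_j$ measures the normal velocity of $G$ relative to the moving circle $\partial B_j$.

\begin{lemma}\label{LM_bc}
Let $G$ be holomorphic in $D(x)$ with $G(\infty)=0$, let $v=(\dot c_j,\dot r_j)_{j=1}^n$, and let $\mu$ be a tuple with $\mu_j=0$ whenever $r_j=0$. Then $G=G_{x,\mu}$ and $v=V(x,\mu)$ if and only if the following conditions hold.
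\begin{itemize}
\item[(a)] If $r_j=0$, then $G$ is holomorphic at $c_j$, $\dot c_j=G(c_j)$ and $\dot r_j=0$.
\item[(b)] If $r_j>0$, write $(G(z)-\dot c_j)/(z-c_j)=\sum_{l\in\mathbb Z}p_l\zeta^l$ near $B_j$, where $z=c_j+r_j\zeta$. Then
\begin{equation}\label{EQ_bc}
|\mu_j|=\Re p_0-\dot r_j/r_j,\qquad 2\hat\mu_j(l)=p_{-l}+\overline{p_l}\quad(l\ge1).
\end{equation}
\end{itemize}
In particular, the pair $(G_{x,\mu},V(x,\mu))$ determines $\mu$.
\end{lemma}
\begin{proof}
Decompose $G=\sum_jG_j$ by Cauchy's formula. For $r_j>0$ we have $p_l=r_j^l\alpha_{j,l+1}$ for $l\ge0$, $p_{-1}=(\alpha_{j,0}-\dot c_j)/r_j$, and $p_{-k-1}=a_{j,k}/r_j^2$ for $k\ge1$. So the first equation in \eqref{EQ_bc}, together with the second for $l=1$, is \eqref{EQ_V}. The equations with $l\ge2$ are \eqref{EQ_lin} for $\nu_j=r_j^2\mu_j$, and they imply that $(a_{j,k})_k$ is bounded. For $r_j=0$, the equations \eqref{EQ_lin} and \eqref{EQ_V} reduce to (a). It remains to apply Lemma~\ref{LM_lin}.
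\end{proof}

\section{Conformal embeddings of circle domains}\label{S_emb}

Let $\Sigma(x,x')$ be the set of maps $\psi\in\Sigma(x)$ with values in $D(x')$ such that, for every $j$, the hole $B_j'$ lies inside the Jordan curve $\psi(\Gamma_j)$. Note that $\psi$ maps the ring between $B_j$ and $\Gamma_j$ into the interior of this curve, and the part of $D(x)$ outside $\Gamma_j$ into its exterior.

\begin{lemma}\label{LM_comp}
{\rm(i)} If $x_i\to x$ and $\psi_i\in\Sigma(x_i)$, then the functions $\psi_i-\id$ are uniformly bounded, and a subsequence of $(\psi_i)$ converges locally uniformly to an element of $\Sigma(x)$.

{\rm(ii)} For each $x$, the set $\{x':\Sigma(x,x')\ne\emptyset\}$ is relatively compact in $\Conf$.

{\rm(iii)} If $\psi\in\Sigma(x,x')$ and $r_j=0$, then $r_j'=0$ and $\psi$ extends to $c_j$ with $\psi(c_j)=c_j'$.

{\rm(iv)} In a normalized flow, $\psi_{s,t}\in\Sigma(x(s),x(t))$.
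\end{lemma}
\begin{proof}
Suppose that the holes lie in $\{|z|\le R\}$. The classical bound for omitted values in the class $\Sigma$ and the maximum principle give $|\psi-\id|\le3R$. Now (i) follows from the theorems of Montel and Hurwitz.

By compactness of $\Sigma(x)$, the curves $\psi(\Gamma_j)$ are uniformly bounded and uniformly separated. Their interiors are disjoint, which gives (ii).

In (iii) the singularity at $c_j$ is removable, and $\psi(c_j)$ is the only omitted point inside $\psi(\Gamma_j)$. For (iv), the index of $c_l(t)$ with respect to $\psi_{s,t}(\Gamma_j)$ is continuous in $t$, hence constant.
\end{proof}

Let $\psi\in\Sigma(x,x')$ and $r_j'>0$. In the ring between $B_j$ and $\Gamma_j$, the function
$$h_j(z):=\log\frac{\psi(z)-c_j'}{z-c_j}=\sum_{l\in\mathbb Z}h_{j,l}\,\zeta^l,\qquad z=c_j+r_j\zeta,$$
is single-valued. For $\rho>1$ close to $1$, consider the positive measures
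$$\log\frac{|\psi(c_j+r_j\rho\xi)-c_j'|}{r_j'}\,\frac{|d\xi|}{2\pi}.$$
Their Fourier coefficients converge as $\rho\downarrow1$. Hence they converge weakly to a positive measure $m_j=m_j(\psi)$, and
\begin{equation}\label{EQ_m}
|m_j|=\Re h_{j,0}+\log(r_j/r_j'),\qquad 2\hat m_j(l)=h_{j,-l}+\overline{h_{j,l}}\quad(l\ge1).
\end{equation}
If $r_j=0$, we put $m_j:=0$. Comparing \eqref{EQ_m} with \eqref{EQ_bc} leads to the following statement.

\begin{lemma}\label{LM_blow}
Let $x_i\to x$ and $x_i'\to x$, where the same radii vanish in $x_i$, $x_i'$ and $x$. Let $\psi_i\in\Sigma(x_i,x_i')$ tend to $\id$ locally uniformly in $D(x)$. Suppose that $\varepsilon_i>0$ and that $m_j(\psi_i)/\varepsilon_i\to\mu_j$ weakly for each $j$. Then
$$\frac{\psi_i-\id}{\varepsilon_i}\to G_{x,\mu}\ \text{ locally uniformly in }D(x),\qquad\frac{x_i'-x_i}{\varepsilon_i}\to V(x,\mu).$$
\end{lemma}
\begin{proof}
Put $e_i:=|x_i'-x_i|+\max_j\max_{\Gamma_j(x_i)}|\psi_i-\id|$. Then $e_i\to0$. We suppress the index $i$ where possible.

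If $r_j>0$, then for a suitable branch of the logarithm we have on $\Gamma_j$
\begin{equation}\label{EQ_h}
h_j(z)=\frac{\psi(z)-z-(c_j'-c_j)}{z-c_j}+O(e^2)=O(e).
\end{equation}
Therefore $|h_{j,l}|\le Ce\,(1+\delta/r_j)^{-l}$ for $l\ge0$. The first equation in \eqref{EQ_m} gives $|m_j|\le Ce$. Since $m_j$ is positive, the second gives $|h_{j,-l}|\le Ce$ for all $l\ge1$. Hence $h_j=O(e)$, and so $\psi-\id=O(e)$, on compact subsets of the ring between $B_j$ and $\Gamma_j$. By the maximum principle, $\psi-\id=O(e)$ locally uniformly in $D(x)$ with its punctures filled in.

Now let $\eta_i>0$ satisfy $e_i=O(\eta_i)$. Every subsequence has a further subsequence along which
$$(\psi_i-\id)/\eta_i\to G,\qquad(x_i'-x_i)/\eta_i\to v,\qquad m_j(\psi_i)/\eta_i\to\tilde\mu_j.$$
Divide \eqref{EQ_m} by $\eta_i$ and use \eqref{EQ_h}. In the limit we obtain \eqref{EQ_bc} for $G$, $v$ and $\tilde\mu$. Condition (a) of Lemma~\ref{LM_bc} follows from Lemma~\ref{LM_comp}\,(iii). Thus $G=G_{x,\tilde\mu}$ and $v=V(x,\tilde\mu)$.

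Suppose that $e_i/\varepsilon_i\to+\infty$ along a subsequence. The choice $\eta_i=e_i$ then gives $\tilde\mu=0$, so $G=0$ and $v=0$. This is impossible, because $|v|+\max_j\max_{\Gamma_j}|G|=1$. So we may take $\eta_i=\varepsilon_i$. Then $\tilde\mu=\mu$, and the lemma follows.
\end{proof}

Let $\kappa(x)$ be the logarithmic capacity of $\bigcup_jB_j$. It is continuous on $\Conf$, as one sees by slightly enlarging and shrinking the disks. Clearly $r_j\le\kappa(x)$. Put $L(r):=\log(1+2\delta/r)$.

\begin{lemma}\label{LM_cap}
Let $x,x'\in X$ and $\psi\in\Sigma(x,x')$. Then $\kappa(x')\le\kappa(x)$. If $r_j'>0$ and $\psi(\Gamma_j)\subset\{|w-c_j'|<r_j'+2\delta\}$, then
$$|m_j(\psi)|\le C\,L(r_j)\,L(r_j')\,\log\frac{\kappa(x)}{\kappa(x')}.$$
\end{lemma}
\begin{proof}
We may assume that $\kappa(x')>0$. Let $g$ and $g^*$ be the Green functions of $D(x)$ and $D(x')$ with pole at $\infty$. The function $u:=g^*\circ\psi-g$ is harmonic in $D(x)$ and non-negative by the maximum principle. Moreover, $u(\infty)=\log(\kappa(x)/\kappa(x'))$. This proves the first claim.

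On the set of points at distance at least $\delta$ from the holes, Harnack's inequality holds with a constant depending only on $X$. Hence $u\le Cu(\infty)$ on $\Gamma_j$. The mean $U(\rho)$ of $u$ over $|z-c_j|=\rho$ is a non-negative affine function of $\log\rho$ for $r_j<\rho\le r_j+2\delta$. It follows that
$$U(r_j+0)\le\frac{L(r_j)\,U(r_j+\delta)}{\log\big((r_j+2\delta)/(r_j+\delta)\big)}\le C\,L(r_j)\,u(\infty).$$

On the other hand, $g^*(w)\ge\log(|w|/R)$ for some $R=R(X)$. By Harnack's inequality, $g^*\ge1/C$ on the circle $|w-c_j'|=r_j'+2\delta$. So in the ring between this circle and $B_j'$,
$$g^*(w)\ge\frac{\log(|w-c_j'|/r_j')}{C\,L(r_j')}.$$
By hypothesis, $\psi$ maps the points near $B_j$ into this ring. Since $g=0$ on $\partial B_j$, we get $U(r_j+0)\ge|m_j|/(CL(r_j'))$. The two bounds give the second claim.
\end{proof}

\section{Normalized flows and driving measures}\label{S_flow}

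\begin{proof}[{\bf Proof of Theorem~\ref{TH_flow}}]
By Lemma~\ref{LM_comp}, all normalized flows starting at $x^0$ stay in one compact set $X\subset\Conf$, and a radius that has vanished remains zero. Put $\nu_j^t:=r_j(t)^2\mu_j^t$. By Lemma~\ref{LM_lin} and \eqref{EQ_V}, for $x\in X$,
\begin{equation}\label{EQ_bound}
|V(x,\mu)|+|\alpha_{j,1}|+|G_{x,\mu}(z)|\dist(z,\partial D(x))\le C\sum_lr_l|\mu_l|.
\end{equation}

\Step1{A flow is driven by at most one admissible tuple.}

As long as $r_j(t)>0$, the equation for $r_j$ gives
\begin{equation}\label{EQ_log}
\Big|\log\frac{r_j(t)}{r_j^0}+\Lambda_j(t)\Big|\le C\sum_l\int_{\UC\times[0,t]}r_l\,d\mu_l.
\end{equation}
Hence, if $r_j^0>0$, then $r_j(t)=0$ exactly when $\Lambda_j(t)=+\infty$. In particular, $\mu_j$ vanishes on the set of times at which $r_j=0$.

Suppose that two admissible tuples drive the same flow. Change time so that both are absolutely continuous in $t$. For a.e.\ $t$ they give the same $V$, and the same $G$ on a dense subset of $\psi_{0,t}(D(x^0))$. By Lemma~\ref{LM_bc} they coincide.

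\Step2{Every flow is driven by an admissible tuple, and}
\begin{equation}\label{EQ_total}
\sum_j\int_{\UC\times[0,+\infty)}r_j\,d\mu_j\le C.
\end{equation}

The function $\kappa(t):=\kappa(x(t))$ is continuous and non-increasing. We pass to the time
\begin{equation}\label{EQ_tau}
\tau(t):=t+\sqrt{\kappa(0)}-\sqrt{\kappa(t)},
\end{equation}
and denote it again by $t$ for the rest of this step. Now $\sqrt\kappa$ is Lipschitz with constant $1$.

The times at which radii first vanish divide $(0,+\infty)$ into finitely many open intervals. Let $J$ be one of them. If $s<t$ tend to a point of $J$, then $|m_j(\psi_{s,t})|=O(t-s)$ by Lemma~\ref{LM_cap}. Apply Lemma~\ref{LM_blow} along subsequences, with $\varepsilon=t-s$. It shows that $x$ is locally Lipschitz on $J$ and that $(U_\infty)$ holds for times in $J$.

By Lemma~\ref{LM_U}, for a.e.\ $t\in J$ the field $G(\cdot,t)$ and the derivatives $\dot x(t)$, $\dot\kappa(t)$ exist. Fix such a $t$, and let $\mu^t$ be a weak limit point of $(m_j(\psi_{t,t+h})/h)_j$ as $h\downarrow0$. By Lemma~\ref{LM_blow},
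$$G(\cdot,t)=G_{x(t),\mu^t},\qquad\dot x(t)=V(x(t),\mu^t).$$
By \eqref{EQ_bc}, $\mu^t$ is uniquely determined and measurable in $t$.

If $r_j(t)>0$, then Lemma~\ref{LM_cap} gives $|\mu_j^t|\le-CL(r_j)^2\dot\kappa/\kappa$. Since $r_jL(r_j)^2\le C\sqrt{r_j}\le C\sqrt\kappa$, we obtain
\begin{equation}\label{EQ_key}
r_j(t)\,|\mu_j^t|\le-C\,\frac{d}{dt}\sqrt{\kappa(t)}\le C.
\end{equation}
The constant does not depend on $J$. By \eqref{EQ_bound} and continuity, the equations \eqref{EQ_LK} therefore hold across the endpoints of the intervals $J$. Integrating \eqref{EQ_key} gives \eqref{EQ_total}, and \eqref{EQ_log} shows that $\mu$ is admissible.

We record for later use that, {\it in the time \eqref{EQ_tau}, the path $x$ is Lipschitz and the flow has property $(U_\infty)$.}

\Step3{The behavior as $t\to+\infty$.}

By \eqref{EQ_bound} and \eqref{EQ_total}, the path $x$ has finite length, so it has a limit $x(\infty)\in X$. The estimate \eqref{EQ_radii} follows from \eqref{EQ_log} and \eqref{EQ_total}.

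If $|z|$ is large, then $\psi_{s,t}(z)$ stays far from the holes, by Lemma~\ref{LM_comp}\,(i). For such $z$ and $s\le t\le t'$,
$$|\psi_{s,t'}(z)-\psi_{s,t}(z)|\le C\sum_j\int_{\UC\times[t,+\infty)}r_j\,d\mu_j.$$
By normality, $\psi_{s,t}\to f_s^*\in\Sigma(x(s))$ as $t\to+\infty$. For the same reason, $\psi_{s,t}\to\id$ and $f_s^*\to\id$ locally uniformly in $D(x(\infty))$ as $s\to+\infty$. By Rouch\'e's theorem, the images of the maps $f_s^*$ cover $D(x(\infty))$.

Conversely, each point of $f_s^*(D(x(s)))$ has a neighborhood that lies in $\psi_{s,t}(D(x(s)))\subset D(x(t))$ for all large $t$. So this point belongs to $D(x(\infty))$.

\Step4{Every admissible tuple drives exactly one flow.}

Change time as explained before Theorem~\ref{TH_flow}. Then $d\mu_j=d\mu_j^t\,dt$ with $|\mu_j^t|\le e^{\Lambda_j(t)}$. Let $T\in(0,+\infty]$ be the first time at which some $\Lambda_j$ becomes infinite. Consider the stratum of $\Conf$ in which the same radii vanish as in $x^0$. By Lemma~\ref{LM_lin}\,(ii), the equation $\dot x=V(x,\mu^t)$ has a unique maximal solution in this stratum, defined on an interval $[0,T^*)$ with $T^*\le T$.

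We claim that on $[0,T^*)$ no solution of $\dot w=G_{x(t),\mu^t}(w)$ reaches a hole. If $r_j=0$, then the field is holomorphic near $c_j(t)$, and $c_j(t)$ is itself a solution. So the claim follows from uniqueness. If $r_j>0$, put $\zeta:=(w-c_j)/r_j$ and $y:=\log|\zeta|$. For small $y>0$, \eqref{EQ_bc} gives
$$\dot y=\int_\UC\Re\frac{\zeta+\xi}{\zeta-\xi}\,d\mu_j^t(\xi)+\sum_{l\ge1}\big(1-|\zeta|^{-2l}\big)\Re(p_l\zeta^l).$$
The integral is non-negative, and $|p_l|\le C|\nu^t|(1+\delta/r_j)^{-l}$ by Lemma~\ref{LM_lin}\,(i). Thus $\dot y\ge-C|\nu^t|\,y$ on compact time intervals. So $y$ cannot reach $0$, and the claim is proved.

By the standard theory of holomorphic Carath\'eodory equations \cite[Theorem~2.3]{I}, the solutions define a continuous family $(\psi_{s,t})$ on $[0,T^*)$. Since $G_{x,\mu}=O(1/z)$ at infinity, it is a normalized flow.

Stretch $[0,T^*)$ onto $[0,+\infty)$ and apply Steps 1\,--\,3. We find that \eqref{EQ_total} holds on $[0,T^*)$ and that $x(t)$ has a limit in $\Conf$ as $t\uparrow T^*$. If $T^*<T$, then by \eqref{EQ_radii} this limit lies in the same stratum, which contradicts maximality. So $T^*=T$.

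If $T<+\infty$, define $x(T)$ and $\psi_{s,T}$ as the limits from Step~3. The extended family is continuous. By \eqref{EQ_radii}, the radii that vanish at time $T$ for the first time are exactly those with $\Lambda_j(T)=+\infty$. Hence the restriction of $\mu$ to $t\ge T$ is admissible for $x(T)$, and we can start again. After at most $n$ restarts we obtain a flow on $[0,+\infty)$.

By Step~1, every flow driven by $\mu$ changes its stratum at these same times. Between them the solutions of \eqref{EQ_LK} are unique. By continuity, the flow is unique.
\end{proof}

\section{From evolution families to Loewner chains}\label{S_main}

\begin{proof}[{\bf Proof of Theorem~\ref{TH_main}}]
We proceed in four steps.

\Step1{Statements {\rm(i)} and {\rm(iii)}.}

By Lemma~\ref{LM_cont}, the maps $M_t$ in \eqref{EQ_norm} depend continuously on $t$. By EF2, $\psi_{s,t}=M_t\circ\varphi_{s,t}\circ M_s^{-1}$ is a normalized flow over the domains $M_t(D_t)=D(x(t))$. Theorem~\ref{TH_flow} gives (i), with $f_s=f_s^*\circ M_s$ and $\Omega=D(x(\infty))$.

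If $(g_t)$ is an associated chain, then the maps $g_t\circ f_t^{-1}$ agree on their common domains. They define a univalent map $F$ in $\Omega$. The last claim in (iii) is Koebe's uniqueness theorem.

By Lemma~\ref{LM_U}\,(ii), it remains to verify $(U_p)$ for $(\varphi_{s,t})$ with the exponents listed in (ii).

\Step2{The trajectories have locally uniformly bounded variation.}

Put $N_t:=M_t^{-1}$, so that
\begin{equation}\label{EQ_dec}
\varphi_{s,t}=N_t\circ\psi_{s,t}\circ M_s.
\end{equation}
In the time $\tau$ of \eqref{EQ_tau}, the trajectories of $(\psi_{s,t})$ are locally uniformly Lipschitz. Those of $(\varphi_{s,t})$ are locally absolutely continuous in $\tau$, because $t$ is an increasing Lipschitz function of $\tau$.

The map $N_t$ sends three distinct trajectories of the first family to three trajectories of the second. A M\"obius map depends smoothly on three points and their images. Hence $N_t$ is locally absolutely continuous in $\tau$. By \eqref{EQ_dec}, the variation of $t\mapsto\varphi_{s,t}(z)$ on a compact interval is bounded locally uniformly in $z$.

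\Step3{Property $(U_p)$ holds for $p=1$ and for $1\le p<d$.}

Fix $(z_1,t_0)\in\mathcal D$. After a rotation of the sphere we may assume that $z_1=0$. Choose a closed disk $\Delta\subset D_{t_0}$ centered at $0$. Choose a neighborhood $J=[S,T]$ of $t_0$ in $[0,+\infty)$ so small that, for $t\in J$, the map $\varphi_{S,t}$ is defined and finite on $\Delta$ and $\varphi_{S,t}(\frac12\Delta)\supset\frac14\Delta$.

By EF3, Step~2 and Tonelli's theorem, the function $t\mapsto\int_{\partial\Delta}|\partial_t\varphi_{S,t}(z)|\,|dz|$ belongs to $L^1(J)$. Let $u(\cdot,t)$ be the Cauchy integral of $\partial_t\varphi_{S,t}$ over $\partial\Delta$. Then on $\frac34\Delta$,
$$\varphi_{S,t}(z)-\varphi_{S,s}(z)=\int_s^tu(z,\sigma)\,d\sigma,\qquad|u(z,t)|\le k_1(t),\qquad k_1\in L^1(J).$$
Substituting $w=\varphi_{S,s}(z)$, we obtain $(U_1)$ on $\frac14\Delta\times J$.

Now let $d>1$ and $0<\theta<1$. By EF3, the sets
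$$E_m:=\big\{z\in\partial(\tfrac34\Delta):\|u(z,\cdot)\|_{L^d(J)}\le m\big\}$$
increase to the whole circle. Choose $m$ so that the harmonic measure of $E_m$ in $\frac34\Delta$ exceeds $\theta$ at all points of $\frac12\Delta$. By Minkowski's inequality, $k_2(t):=\int_{E_m}|u(z,t)|\,|dz|$ belongs to $L^d(J)$. Subharmonicity of $\log|u(\cdot,t)|$ and Jensen's inequality give
$$|u(z,t)|\le C\,k_2(t)^\theta\big(k_1(t)+k_2(t)\big)^{1-\theta},\qquad z\in\tfrac12\Delta.$$
The right-hand side belongs to $L^p(J)$ for $1/p=\theta/d+1-\theta$. Since $\theta$ can be arbitrarily close to $1$, property $(U_p)$ holds for all $p<d$.

\Step4{If $A\in AC^d$, then $(U_d)$ holds.}

We work in the time $\tau$, and dots denote derivatives in $\tau$. Write $\dot N=N'Y$, where $Y$ is a polynomial of degree at most $2$, and let $|Y|$ be a norm on the space of such polynomials. Put $\nu_j=r_j^2\mu_j^\tau$ and $G=G[x,\nu]$. By \eqref{EQ_dec}, a trajectory $w=N(\psi)$ of $(\varphi_{s,t})$ has velocity
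\begin{equation}\label{EQ_vel}
\dot w=N'(\psi)\,(Y+G)(\psi).
\end{equation}

Let $\rho:=4|N'|^2/(1+|N|^2)^2$. Then $A=4\pi-\sum_j\iint_{B_j}\rho$, where $B_j$ are the holes of $D(x)$. Therefore
\begin{equation}\label{EQ_area}
\dot A=-\sum_j\Big(\iint_{B_j}\dot\rho+\int_\UC\rho(c_j+r_j\xi)\big(r_j\dot r_j+\Re(r_j\dot c_j\bar\xi)\big)\,|d\xi|\Big).
\end{equation}
Here $\dot\rho$ is linear in $Y$, and by \eqref{EQ_V},
$$r_j\dot r_j=r_j^2\Re\alpha_{j,1}-|\nu_j|,\qquad r_j\dot c_j=r_j\big(\alpha_{j,0}+r_j^2\,\overline{\alpha_{j,2}}\big)-2\hat\nu_j(1).$$
These formulas make sense for all positive $\nu_j$, even when $r_j=0$. By Lemma~\ref{LM_lin}\,(ii), they turn the right-hand side of \eqref{EQ_area} into a continuous function $\mathcal A(x,N,\nu,Y)$, homogeneous of degree one in $(\nu,Y)$.

We claim that if $Y+G[x,\nu]$ vanishes identically and $\mathcal A=0$, then $Y=0$ and $\nu=0$. Since $G(\infty)=0$, we have $Y=0$ and $G=0$. So all $G_j$ and all $\alpha_{j,k}$ vanish. If $r_j>0$, then \eqref{EQ_lin} gives $\hat\nu_j(k)=0$ for $k\ge2$, that is,
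$$2\pi\,d\nu_j=\big(|\nu_j|+2\Re(\hat\nu_j(1)\bar\xi)\big)\,|d\xi|.$$
If $r_j=0$, then $\rho(c_j+r_j\xi)$ does not depend on $\xi$. In both cases the $j$-th term of $\mathcal A$ equals $2\pi\int\rho(c_j+r_j\xi)\,d\nu_j(\xi)$. Since $\rho>0$, the claim follows.

Fix $\tau_0$. The set $P:=\{(\nu,Y):|\nu|+|Y|=1\}$ is weakly compact. By the claim and the identity theorem, there are finitely many finite points $\zeta_1,\dots,\zeta_m$ in the image of $\psi_{0,\tau_0}$ such that
$$|\mathcal A|+\sum_i|(Y+G)(\zeta_i)|$$
has a positive minimum on $P$ when $x=x(\tau_0)$ and $N=N_{\tau_0}$. A positive lower bound persists under small changes of $x$, $N$ and the $\zeta_i$.

Let $w_i$ be the trajectory of $(\varphi_{0,t})$ that passes through $N_{\tau_0}(\zeta_i)$ at time $\tau_0$, and let $\|\dot w_i\|$ be its spherical speed. By \eqref{EQ_vel}, for a.e.\ $\tau$ near $\tau_0$,
$$|\nu|+|Y|\le C\Big(|\dot A|+\sum_i\|\dot w_i\|\Big).$$
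On the other hand, by \eqref{EQ_vel} and Lemma~\ref{LM_lin}\,(i), all trajectories have spherical speed at most $C(|\nu|+|Y|)$, locally uniformly in $\mathcal D$. After integration we get, near each point of $\mathcal D$ at time $\tau_0$,
$$\chi(\varphi_{s,t}(z),z)\le C\Big(\operatorname{Var}_{[s,t]}A+\sum_i\operatorname{Var}_{[s,t]}w_i\Big).$$
Variations do not depend on the parametrization. In the original time, $A$ and the $w_i$ are of class $AC^d$. This proves $(U_d)$ and completes the proof.
\end{proof}

\section{Conformal types and parametric representation}\label{S_type}

\begin{proof}[{\bf Proof of Theorem~\ref{TH_type}}]
Condition (a) means that $r_j(\infty)=0$. By \eqref{EQ_radii} it is equivalent to (c).

The hyperbolic metric of the exterior of $\{|z-c|\le r\}$ is $2r|dz|/(|z-c|^2-r^2)$. At infinity it equals $2r\,|d(1/z)|$. By M\"obius invariance and \eqref{EQ_norm}, $\beta_j(t)$ is a fixed positive multiple of $r_j(t)$. So $\beta_j$ converges, and (a) is equivalent to (b).

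To realize a given type, take $d\mu_j=|d\xi|\,dt$ for the indices $j$ in that type and $\mu_j=0$ for the others. By Theorem~\ref{TH_flow} and \eqref{EQ_bound}, the resulting flow has positive radii at all finite times and has property $(U_\infty)$. So it is an evolution family, and it has the required type.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{C_rigid}}]
A family of M\"obius maps taking uniformly separated triples of points to uniformly separated triples is relatively compact. Let $M_t$ and $\widetilde M_t$ belong to two evolution families over $(D_t)$. By Theorem~\ref{TH_main}\,(i), this observation applies to $\widetilde M_t\circ M_t^{-1}$, with one point chosen in each of three holes. Any limit point maps the first range onto the second and respects the labels.

In the second statement, the family $(M_t)$ is relatively compact for the same reason. Two of its limit points at $+\infty$ differ by a M\"obius map that preserves every $B_j(\infty)$. Put the first two holes in concentric position about $0$ and $\infty$. Then this map has the form $z\mapsto\lambda z$. It fixes the center of the third hole, which is not $0$, so $\lambda=1$. Hence $M_t$ converges to some $M$, and $\varphi_{s,t}\to M^{-1}\circ f_s$.
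\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{TH_param}}]
(i) The configurations $x(t)$ and the maps $f_t$ exist and are unique by Koebe's theorem. Since $f_t^{-1}\circ f_0\in\Sigma(x(0),x(t))$, the points $x(t)$ lie in a compact subset of $\Conf$.

Let $t_i\to t_0$. Along a subsequence, $x(t_i)\to x^*$ and $f_{t_i}\to f\in\Sigma(x^*)$. By the kernel theorem for multiply connected domains \cite[\S V.5]{Gol}, $f$ maps $D(x^*)$ onto $\Omega_{t_0}$. It respects the labels, as one sees from the indices of fixed points $p_j\in E_j(t_0+1)$. By uniqueness, $x^*=x(t_0)$ and $f=f_{t_0}$.

Thus $x(t)$ and $f_t$ are continuous in $t$, and $(f_t^{-1}\circ f_s)$ is a normalized flow. In the time \eqref{EQ_tau} it has property $(U_\infty)$. Now apply Lemma~\ref{LM_U}\,(ii).

(ii) The limits belong to $\Sigma(x^0)$ by Theorem~\ref{TH_flow}. Conversely, let $f\in\Sigma(x^0)$, let $E_1,\dots,E_n$ be the complementary components of its image, and choose $p_j\in E_j$.

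By \cite[Theorem~6.1]{Pom}, every simply connected proper subdomain of $\C$ containing $0$ is the initial member of an increasing, kernel continuous family of simply connected domains that exhausts $\C$. If $E_j\ne\{p_j\}$, apply this to $\CE\setminus E_j$ in the coordinate $1/(z-p_j)$. We obtain continua $E_j(t)$ decreasing from $E_j$ to $\{p_j\}$. If $E_j=\{p_j\}$, put $E_j(t):=E_j$.

The domains $\Omega_t:=\CE\setminus\bigcup_jE_j(t)$ satisfy the hypotheses of (i). Indeed, $\Omega_t=\bigcup_{s<t}\Omega_s$ for $t>0$, and $\Omega_t$ is the component containing $\infty$ of the interior of $\bigcap_{s>t}\Omega_s$, because the same holds for each $\CE\setminus E_j(t)$.

We obtain a chain $(f_t)$ with $f_0=f$ and range $\CE\setminus\{p_1,\dots,p_n\}$, together with its normalized flow. The maps $f_t\circ(f_t^*)^{-1}$ define a conformal map between two circle domains, of the form $z+O(1/z)$ at infinity. This map is the identity. Hence $f=f_0^*=\lim_{t\to+\infty}\psi_{0,t}$.
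\end{proof}

\section{Sharpness of the hypotheses}\label{S_sharp}

\begin{proof}[{\bf Proof of Theorem~\ref{TH_sharp}\,(i)}]
For $k\ge1$ put
$$S_k:=\{0<|z|<3/4,\ 2^{1-k}<\arg z<2^{2-k}\},\qquad z_k:=\tfrac12\exp(3i\,2^{-k})\in S_k.$$
By Runge's theorem there is a Laurent polynomial $Q_k$ with $|Q_k|\le2^{-k}$ on $\overline{\mathbb A_{1/8}}\setminus S_k$ and $|Q_k(z_k)|\ge k+1$. Let $q_k$ be the maximum of $|Q_k|$ on $\overline{\mathbb A_{1/8}}$. Choose $\ell_k>0$ so small that
$$\ell_k\le(2^kq_k)^{-k},\qquad3q_k\,\ell_k^{1-1/d}\le4^{-k}.$$
Put $b_k:=\ell_k^{-1/d}$, $t_k:=\sum_{l\ge k}\ell_l$ and $I_k:=(t_{k+1},t_k]$. Let $r(0):=1/4$, and for $t\in I_k$ define
$$G(w,t):=b_k\,w\,\big(Q_k(w)-2^{1-k}\big),\qquad\dot r/r:=-3b_kq_k.$$
For all other $t$ put $G:=0$ and $\dot r:=0$. Then $r\ge e^{-1/3}/4>1/8$. Moreover, $r\in AC^p$ for $p<d$, because $\sum_k\ell_k^{1-p/d}q_k^p<+\infty$.

For $t\in I_k$ we have $\Re(G/w)<0$ on $\UC$ and $|G/w|<-\dot r/r$ on $\overline{\mathbb A_{1/8}}$. So $G$ generates a continuous family $(\varphi_{s,t})$ over $(\mathbb A_{r(t)})$.

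If $s\le t\le t_k$, then the argument of $\varphi_{s,t}(z)$ differs from that of $z$ by at most $\sum_{l\ge k}4^{-l}<2^{1-k}$. It follows that for each $z$ there is $k(z)$ such that $\varphi_{s,t}(z)\notin S_k$ whenever $k\ge k(z)$, $t\in I_k$ and $s\le t$. This is clear both when $\arg z=0$ and when $\arg z\ne0$. For such $k$ and $t$ we have $|G(\varphi_{s,t}(z),t)|\le3\cdot2^{-k}b_k$. This step function of $t$ belongs to $L^d$, and $G$ is bounded on the remaining intervals. Hence EF3 holds with exponent $d$.

However, $\max_{|w|=1/2}|G(w,t)|\ge kb_k/2$ on $I_k$, and this function is not in $L^d[0,t_1]$. By Lemma~\ref{LM_U}, no associated chain has order $d$.
\end{proof}

It is known that uniformization of a countably connected domain can turn a non-degenerate hole into a point. The next example makes this effect disappear in the limit of a Loewner evolution. For a related failure of convergence along exhaustions, see Rajala \cite{Raj}. We use the theorem of He and Schramm \cite{HS}: every countably connected domain is conformally equivalent to a circle domain, and the conformal map is unique up to a M\"obius map.

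\begin{proof}[{\bf Proof of Theorem~\ref{TH_sharp}\,(ii)}]
For $k\ge1$ put $\rho_k:=1+1/k$ and $d_k:=\rho_k-\rho_{k+1}$. Let $\theta_k\in(1,\pi)$ satisfy $|\rho_ke^{i\theta_k}+\rho_k|=e^{-k}d_k$. Let $\theta_k(t)$ equal $\theta_k$ for $t\le k-1$, equal $1/k$ for $t\ge k$, and be linear in between. Put
$$E_k(t):=\{\rho_ke^{i\theta}:|\theta|\le\theta_k(t)\},\qquad\Omega_t:=\CE\setminus\Big(\overline\UD\cup\bigcup_kE_k(t)\Big).$$
Let $g_t(z)=z+O(1/z)$ map $\Omega_t$ conformally onto a circle domain $D_t$. Denote by $B_0(t)$ and $B_k(t)$ the holes corresponding to $\overline\UD$ and $E_k(t)$, and put $f_t:=g_t^{-1}$.

\Step1{The family $(f_t)$ is a Loewner chain of order $+\infty$.}

We use the reflection method of Sibner \cite{Sib}. Fix $t_0$ and a compact set $K\subset D_{t_0}$. For $t$ near $t_0$, choose diffeomorphisms $\Phi_t$ of $\CE$ that slide the tips of the moving arcs, so that $\Phi_t(\Omega_{t_0})=\Omega_t$. We take $\Phi_{t_0}=\id$, and we take $\Phi_t$ Lipschitz in $t$ in the $C^1$ norm and equal to the identity outside a small neighborhood of these tips, away from $f_{t_0}(K)$.

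Extend the Beltrami coefficient of $\Phi_t\circ f_{t_0}$ from $D_{t_0}$ invariantly under the group generated by the reflections in the boundary circles, and set it equal to zero elsewhere. Let $F_t(z)=z+O(1/z)$ solve the corresponding Beltrami equation. It conjugates each of these reflections to a reflection, so $F_t(D_{t_0})$ is a circle domain. By uniqueness, $D_t=F_t(D_{t_0})$ and $f_t=\Phi_t\circ f_{t_0}\circ F_t^{-1}$.

By the Ahlfors\,--\,Bers theorem on holomorphic dependence \cite{AB}, $F_t$ is uniformly Lipschitz in $t$. Thus the holes move continuously. Near $K$ the maps $F_t$ are conformal and $f_t=f_{t_0}\circ F_t^{-1}$. This gives LC3 with $d=+\infty$.

\Step2{The hole $B_0(t)$ is a point for every $t$.}

Let $k>t+1$ and $e^{-k}d_k<s<d_k$. The arc $\gamma_s:=\{|z+\rho_k|=s,\ |z|>\rho_k\}$ is a crosscut of $\Omega_t$ with both ends on $E_k(t)$. The set $E_k(t)\cup\gamma_s$ separates $\overline\UD$ from $\infty$. The image under $g_t$ of $\Omega_t\cap\{|z|<3\}$ has finite area. By the length--area inequality, some $g_t(\gamma_s)$ therefore has length $O(k^{-1/2})$.

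The crosscut $g_t(\gamma_s)$ and the disk $B_k(t)$ together separate $B_0(t)$ from $\infty$. The disks $B_k(t)$ are disjoint and lie in a bounded set, so their diameters tend to $0$. Letting $k\to\infty$, we see that $B_0(t)$ is a point.

\Step3{The corresponding hole of the range is not a point.}

The range $\bigcup_t\Omega_t$ is the exterior of $\overline\UD$ with a sequence of arcs removed, and these arcs accumulate only at $1$. Suppose that a conformal map of the range took the hole $\overline\UD$ to a point. It would then tend to a constant along the left half of $\UC$. By the reflection principle it would be constant, which is absurd.
\end{proof}

\begin{remark}
The mere existence of an associated chain needs no restriction on the connectivity; compare the abstract construction in \cite{ABHK}. Let $(\varphi_{s,t})$ be a continuous family over arbitrary domains for which $\mathcal D$ is open. By normality and a diagonal argument, there are $t_i\to+\infty$ such that $f_m:=\lim_iM_{t_i}\circ\varphi_{m,t_i}$ exists and is univalent for every integer $m\ge0$. Put $f_s:=f_m\circ\varphi_{s,m}$ for $s\le m$. By Lemma~\ref{LM_U}, this is a Loewner chain of order $d$ exactly when $(U_d)$ holds.

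Its range can be made a circle domain by \cite{HS} if it is countably connected. A proof of Koebe's conjecture for all domains has been announced in \cite{OA}; nothing in this paper depends on it. Theorem~\ref{TH_sharp}\,(ii) shows that the description of the holes in Theorems~\ref{TH_main}\,(i) and~\ref{TH_type} is lost in infinite connectivity. We do not know whether the limit defining $f_s$ always exists, without passing to a subsequence, when there are countably many holes.
\end{remark}

\end{document}
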